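\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\newcommand{\lrn}{\mathsf{Learn}}
\newcommand{\para}{\mathsf{Para}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\prl}{\parallel}

\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\title{Backprop by Substitution:\\ A short proof that gradient descent is a functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Fong, Spivak and Tuy\'eras says that gradient descent and
backpropagation form a symmetric monoidal functor from parametrised functions to
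learners. We give a short proof. The update and the request are the unique pair
for which the error at the output agrees, to first order, with the error at the
input plus a quadratic term in the parameter. Substituting one such relation
into another gives functoriality, and adding two of them gives monoidality. The
published statement is known to need a correction to its notion of equivalence.
We use the only equivalence of parametrised functions that keeps the rest of the
statement, including faithfulness.
\end{abstract}

\section{Introduction}

A neural network can be trained one piece at a time. Each piece receives a target
for its output, adjusts its own parameters, and hands a target to the piece
before it. Fong, Spivak and Tuy\'eras \cite{FST} call such a piece a
\emph{learner}, and express the correctness of this procedure by saying that
gradient descent is a functor.

Why should the pieces fit together? Take a parametrised function
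$I\colon P\times A\to B$, with current parameter $p$, input $a$ and target $b$.
Let $E$ measure error, and let $\ve$ be the step size. We may ask for a parameter
$p'$ and an input $a'$ that account for the error at the output, in the sense
that
\[
  E(I(x,y),b)
  \qquad\text{and}\qquad
  \tfrac1{2\ve}\lVert x-p'\rVert^2+E(y,a')
\]
have the same gradient at $(x,y)=(p,a)$. There is exactly one such pair: $p'$ is
the gradient descent update, and $a'$ is the backpropagated target. The term
$E(y,a')$ is again an error against a target. So if $y$ is the output of an
earlier piece, we can expand that term in the same way. This is the idea of our
proof of the main theorem of \cite{FST}.

\begin{theorem*}
Let $\ve>0$, and let $e\colon\rr\times\rr\to\rr$ be differentiable, with
$\partial_1e(t,-)\colon\rr\to\rr$ bijective for every $t$. Gradient descent with
step size $\ve$ and error $\sum_i e(y_i,b_i)$, together with backpropagation,
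gives a faithful, injective-on-objects, strong symmetric monoidal functor
$\para\to\lrn$.
\end{theorem*}

The original proof checks the update by a chain of nine equalities in
coordinates, and then treats the request, the identities and the monoidal product
by further calculations. Later accounts organise the calculus through reverse
derivatives and categories of lenses \cite{CGGWZ,Gav,Spi}. The proof here treats
update and request together, and needs neither Jacobians nor an intermediate
category. Its one analytic ingredient is that equality of gradients survives
substitution.

One definition has to be corrected. In \cite{FST}, parametrised functions are
identified along all differentiable bijections of parameter spaces. Read
literally in this way the theorem is false, because the functor is not well
defined; see \cite{CGGWZ} and \cite[Remark E.21]{Gav}. We identify them along the
bijections that commute with gradient steps. The category $\lrn$, the hypotheses,
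the formulas and the conclusions are those of \cite{FST}, and we show that no
other identification is compatible with them. The equations expressing
functoriality and monoidality are proved before any quotient is taken.

\subsection*{Overview}
Section~\ref{sec.learn} recalls $\lrn$. Section~\ref{sec.main} states and proves
the theorem. Section~\ref{sec.ex} gives two examples that explain the correction.
Section~\ref{sec.disc} extends the proof to other error functions and discusses
earlier work. So that nothing is assumed from \cite{FST}, an appendix verifies
that $\lrn$ is a symmetric monoidal category.

\section{Learners and their composites}\label{sec.learn}

The definitions in this section are those of \cite{FST}.

\begin{definition}
For sets $A$ and $B$, a \emph{learner} $(P,I,U,r)\colon A\to B$ consists of a set
$P$ of parameters, an \emph{implementation} $I\colon P\times A\to B$, and an
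\emph{update} and \emph{request}
\[
  (U,r)\colon P\times A\times B\to P\times A.
\]
When $(U,r)(p,a,b)=(p',a')$ we say that the learner \emph{answers} $(p,a,b)$ with
$(p',a')$.
\end{definition}

An \emph{equivalence} from $(P,I,U,r)$ to
$(\tilde P,\tilde I,\tilde U,\tilde r)$ is a bijection
$\varphi\colon P\to\tilde P$ such that, for all $p,a,b$,
\[
  \tilde I(\varphi p,a)=I(p,a),\qquad
  \tilde U(\varphi p,a,b)=\varphi\,U(p,a,b),\qquad
  \tilde r(\varphi p,a,b)=r(p,a,b).
\]

\begin{proposition}\label{prop.learn}
With the operations below, sets and equivalence classes of learners form a
symmetric monoidal category $\lrn$.
\end{proposition}

The proof involves no calculus and is in the appendix.

\paragraph{Composition.}
Let $X=(P,I,U,r)\colon A\to B$ and $Y=(Q,J,V,s)\colon B\to C$. The learner $X*Y$
has parameters $P\times Q$ and implementation $(I*J)(p,q,a)=J(q,I(p,a))$. It
answers $((p,q),a,c)$ with $((p',q'),a')$, where
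\begin{equation}\label{eq.comp}
  (q',b')=(V,s)\big(q,I(p,a),c\big),\qquad (p',a')=(U,r)(p,a,b').
\end{equation}

\paragraph{Monoidal product.}
On objects the product is cartesian. The learner $X_1\prl X_2$ has parameters
$P_1\times P_2$. Its implementation $I_1\prl I_2$, its update and its request are
computed separately in the two factors.

\paragraph{Identities and braiding.}
A bijection $\sigma\colon A\to B$ gives a learner $\hat\sigma$ with parameter set
$\rr^0$, implementation $\sigma$, and request $(a,b)\mapsto\sigma^{-1}b$. The
identities, associators, unitors and braidings of $\lrn$ arise in this way from
the usual bijections of sets.

\section{Gradient descent by substitution}\label{sec.main}

A \emph{Euclidean space} is a space $\rr^n$ with $n\ge0$. We identify
$\rr^m\times\rr^n$ with $\rr^{m+n}$ by concatenation. A \emph{parametrised
function} $A\to B$ between Euclidean spaces is a Euclidean space $P$ with a
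differentiable map $I\colon P\times A\to B$. Each differentiable loss
$\ell\colon B\to\rr$ determines a \emph{gradient step}
\[
  S_I^\ell(p,a)=p-\nabla_p\,\ell(I(p,a)).
\]
An \emph{equivalence} from $(P,I)$ to $(\tilde P,\tilde I)$ is a bijection
$\varphi\colon P\to\tilde P$ such that, for all $p,a,\ell$,
\begin{equation}\label{eq.equiv}
  \tilde I(\varphi p,a)=I(p,a),\qquad
  S_{\tilde I}^\ell(\varphi p,a)=\varphi\,S_I^\ell(p,a).
\end{equation}
If $\varphi$ is an isometry, such as a permutation of coordinates, the first
condition implies the second.

\begin{definition}
The strict symmetric monoidal category $\para$ has Euclidean spaces as objects,
and equivalence classes of parametrised functions as morphisms. Its composition
is $I*J$ and its monoidal product is $I_1\prl I_2$. Its identities and braidings
are the identity and swap maps, with parameter space $\rr^0$.
\end{definition}

That these operations respect equivalence will come out of the proof below. The
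axioms then hold because the two sides of each differ at most by a permutation of
parameter coordinates.

\begin{theorem}\label{thm.main}
Let $\ve>0$, and let $e\colon\rr\times\rr\to\rr$ be differentiable, with
$\partial_1e(t,-)\colon\rr\to\rr$ bijective for every $t\in\rr$. There is a
faithful, injective-on-objects, strong symmetric monoidal functor
\[
  L\colon\para\longrightarrow\lrn
\]
that takes a Euclidean space to its underlying set and $(P,I)$ to
$(P,I,U_I,r_I)$, where
\[
  U_I(p,a,b)=p-\ve\nabla_pE_I(p,a,b),\qquad
  r_I(p,a,b)=f_a\big(\nabla_aE_I(p,a,b)\big).
\]
Here $E_I(p,a,b)=\sum_je(I_j(p,a),b_j)$, and $f_a$ is the inverse of the
bijection $a'\mapsto(\partial_1e(a_i,a'_i))_i$.
\end{theorem}

\begin{proof}
For differentiable real functions, write $g\approx h$ at $u$ if
$\nabla g(u)=\nabla h(u)$. Such relations can be added. By the chain rule they
also admit \emph{substitution}: if $F$ is differentiable and $g\approx h$ at
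$F(u)$, then $g\circ F\approx h\circ F$ at $u$.

In every dimension put $E(y,b)=\sum_ie(y_i,b_i)$ and
$K(x,p)=\lVert x-p\rVert^2/(2\ve)$. Then $L(I)$ answers $(p,a,b)$ with $(p',a')$
if and only if
\begin{equation}\tag{$\star$}\label{eq.star}
  E(I(x,y),b)\;\approx\;K(x,p')+E(y,a')\qquad\text{at }(x,y)=(p,a).
\end{equation}
Indeed, the gradients in $x$ agree when $\nabla_pE_I=(p-p')/\ve$, and those in
$y$ agree when $\nabla_aE_I=f_a^{-1}(a')$. So to show that a learner with
implementation $I$ equals $L(I)$, it suffices to check \eqref{eq.star} for its
answers.

\medskip\noindent\emph{Composition.}
Take $q',b',p',a'$ as in \eqref{eq.comp}, with $X=L(I)$ and $Y=L(J)$. Substitute
$I(x,y)$ for the input in \eqref{eq.star} for $J$, and then use \eqref{eq.star}
for $I$. At $(x,z,y)=(p,q,a)$ this gives
\begin{align*}
  E\big(J(z,I(x,y)),c\big)&\approx K(z,q')+E(I(x,y),b')\\
  &\approx K(z,q')+K(x,p')+E(y,a').
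\end{align*}
The two $K$ terms sum to $K((x,z),(p',q'))$, so this is \eqref{eq.star} for
$I*J$. Hence $L(I)*L(J)=L(I*J)$.

\medskip\noindent\emph{Monoidal product.}
Add \eqref{eq.star} for $I_1$ to \eqref{eq.star} for $I_2$, in separate
variables. Since $E$ and $K$ are sums over coordinates, the result is
\eqref{eq.star} for $I_1\prl I_2$. Hence $L(I_1)\prl L(I_2)=L(I_1\prl I_2)$.

\medskip\noindent\emph{Identities and braiding.}
If $\sigma$ permutes coordinates, then $E(\sigma y,b)=E(y,\sigma^{-1}b)$, which
gives \eqref{eq.star} for $\sigma$. Hence $\hat\sigma=L(\sigma)$.

\medskip\noindent\emph{Equivalence.}
Let $\varphi$ be a bijection with $\tilde I(\varphi p,-)=I(p,-)$ for all $p$. It
preserves requests, since $r_I(p,-,-)$ depends only on the function $I(p,-)$. Fix
$p$ and $a$. Whenever $\ell\approx\ve E(-,b)$ at $I(p,a)$, substitution gives
\[
  S_I^\ell(p,a)=U_I(p,a,b),\qquad
  S_{\tilde I}^\ell(\varphi p,a)=U_{\tilde I}(\varphi p,a,b).
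\]
Every $b$ has such an $\ell$, namely $\ve E(-,b)$. Every $\ell$ has such a $b$,
by the hypothesis on $e$. Thus $\varphi$ is an equivalence from $I$ to $\tilde I$
exactly when it is one from $L(I)$ to $L(\tilde I)$.

\medskip
It follows that $L$ is well defined and injective on equivalence classes. As it
preserves $*$ and $\prl$, these operations respect equivalence in $\para$ because
they do in $\lrn$. So $L$ is a faithful functor, and it is plainly injective on
objects. Its comparison isomorphisms are the identity on $\rr^0$ and the learners
$\hat\kappa$, for the concatenations
$\kappa\colon\rr^m\times\rr^n\to\rr^{m+n}$. Their naturality is the equation for
$\prl$ above. The coherence diagrams, including the one for the braiding, contain
only learners of the form $\hat\sigma$, and commute because the underlying
bijections do.
\end{proof}

\begin{example}[Quadratic error]
For $e(s,t)=\frac12(s-t)^2$, relation \eqref{eq.star} reads
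\[
  \tfrac12\lVert I(x,y)-b\rVert^2\;\approx\;
  \tfrac1{2\ve}\lVert x-p'\rVert^2+\tfrac12\lVert y-a'\rVert^2 .
\]
The two terms on the right have the same form. Accordingly the update is a
gradient step of size $\ve$ in the parameter, and the request is a gradient step
of size $1$ in the input.
\end{example}

\section{Examples: changing parameters}\label{sec.ex}

In \cite{FST}, an equivalence of parametrised functions is a differentiable
bijection that satisfies only the first condition of \eqref{eq.equiv}. The next
two examples show that this relation is in one respect too coarse and in another
too fine. Both apply to every admissible $\ve$ and $e$, and in both $A=\rr^0$ and
$B=\rr$.

\begin{example}[Rescaling]
Let $I(p)=p$ and $\tilde I(p)=2p$, with parameter space $\rr$. The only bijection
matching the implementations is $\varphi(p)=p/2$. It is differentiable, so
\cite{FST} identifies $I$ with $\tilde I$. For $\ell(t)=t$, however,
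\[
  \varphi\,S_I^\ell(p)=\tfrac p2-\tfrac12,\qquad
  S_{\tilde I}^\ell(\varphi p)=\tfrac p2-2 .
\]
By Theorem~\ref{thm.main}, the learners $L(I)$ and $L(\tilde I)$ are
inequivalent.
\end{example}

\begin{example}[Unused parameters]
Let $I$ and $\tilde I$ be the zero maps with parameter spaces $\rr$ and $\rr^2$.
Neither learner ever changes its parameter, so any bijection $\rr\to\rr^2$ is an
equivalence between them. A differentiable bijection of Euclidean spaces
preserves dimension, so \cite{FST} keeps $I$ and $\tilde I$ apart. Faithfulness
therefore requires us to allow bijections that are not differentiable.
\end{example}

\begin{remark}
Once $\lrn$ and the formulas for $L$ are fixed, the correction is forced. For $L$
to be well defined and faithful, two parametrised functions must be identified
exactly when their learners are. The proof shows that this relation is
\eqref{eq.equiv}. In particular it is independent of $\ve$ and $e$, so one
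category $\para$ serves for all of them.

One may prefer to change both categories, allowing only Euclidean parameter spaces
and only isometries between them. The proof gives the theorem in that setting
too, faithfulness included, since it treats each $\varphi$ separately.
\end{remark}

\section{Discussion}\label{sec.disc}

The proof replaces the two formulas defining $L$ by the single relation
\eqref{eq.star}. Composition in series is then substitution, and composition in
parallel is addition. We finish with an extension and a comparison with earlier
work.

\subsection{Other error functions}

Call $E_A\colon A\times A\to\rr$ an \emph{error} on a Euclidean space $A$ if it
is differentiable in its first variable and $a'\mapsto\nabla_1E_A(a,a')$ is a
bijection $A\to A$ for each $a$.

\begin{proposition}
Choose an error on each Euclidean space. Then \eqref{eq.star}, with $E_B$ on the
left and $E_A$ on the right, defines a faithful, injective-on-objects, strong
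symmetric monoidal functor $\para\to\lrn$.
\end{proposition}

\begin{proof}
Let $\para'$ have as objects all pairs of a Euclidean space and an error on it,
with the morphisms of $\para$ between the underlying spaces. Give the product of
two objects the sum of their errors. Identities and braidings preserve errors, so
the proof of Theorem~\ref{thm.main} gives a faithful strong symmetric monoidal
functor $\para'\to\lrn$. The chosen errors give a faithful functor
$\para\to\para'$. This is strong symmetric monoidal, with the identity functions
$(A\times C,E_A+E_C)\to(A\times C,E_{A\times C})$, and likewise the identity of
$\rr^0$, as comparison maps. The composite functor takes each space to its
underlying set.
\end{proof}

For positive weights $\alpha_A$, the errors $E_A=\alpha_AE$ give the weighted
theorem in the appendix of \cite{FST}. Here $E_I=\alpha_B\sum_je(I_j,b_j)$, and
the request is $f_a(\alpha_A^{-1}\nabla_aE_I)$. The statement there prints
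$\alpha_B^{-1}$, but its calculation of the composite update uses the weight of
the domain, as we do.

\subsection{Lenses, losses, and targets}

Functions modulo $\approx$ at a point are the usual cotangent vectors, so
\eqref{eq.star} describes the pullback of a covector. The functoriality of that
pullback is the basis of Elliott's treatment of reverse differentiation
\cite{Ell}, and of the accounts of learning by Hedges, Fong, Lorch and Spivak
\cite{Hed}, Dalrymple \cite{Dal}, Cruttwell et al.\ \cite{CGGWZ}, Gavranovi\'c
\cite{Gav} and Spivak \cite{Spi}. These works aim at greater generality. To reach
Theorem~\ref{thm.main} by their route, one builds a monoidal functor into lenses,
lifts it to parametrised maps, converts covectors on parameters into updates, and
converts covectors on inputs into targets. Each conversion must be checked
against composition and products. Representing the covectors by the functions
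$K(-,p')$ and $E(-,a')$ removes these stages, because the update and the target
can be read off directly.

Several ingredients have other precedents. Jacobs and Sprunger \cite{JS} obtain a
functorial form of backpropagation by precomposing whole loss functions with
layers. They work in different categories and treat series composition only.
Local losses against propagated targets come from target propagation \cite{LZFB}.
For quadratic local losses, Bartunov et al.\ \cite[\S5.6]{BSR} recover
backpropagation by choosing targets that match local gradients to global ones.
LeCun \cite{LeC} derives backpropagation from a stationarity condition, and the
term $K$ is familiar from proximal methods. What is offered here is the use of
\eqref{eq.star} to characterise the whole learner, the resulting proof, and the
description \eqref{eq.equiv} of the equivalence that makes $L$ faithful.

\begin{thebibliography}{99}

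\bibitem{BSR} S.~Bartunov, A.~Santoro, B.~A.~Richards, L.~Marris, G.~E.~Hinton
and T.~Lillicrap. Assessing the scalability of biologically-motivated deep
learning algorithms and architectures. arXiv:1807.04587, 2018.

\bibitem{CGGWZ} G.~S.~H.~Cruttwell, B.~Gavranovi\'c, N.~Ghani, P.~Wilson and
F.~Zanasi. Categorical foundations of gradient-based learning.
arXiv:2103.01931, 2021.

\bibitem{Dal} D.~Dalrymple. Dioptics: a common generalization of open games and
gradient-based learners. SYCO~5, Birmingham, 2019.

\bibitem{Ell} C.~Elliott. The simple essence of automatic differentiation.
\emph{Proc.\ ACM Program.\ Lang.} 2 (ICFP), 2018.

\bibitem{FST} B.~Fong, D.~I.~Spivak and R.~Tuy\'eras. Backprop as functor: a
compositional perspective on supervised learning. LICS 2019. Extended version,
arXiv:1711.10455.

\bibitem{Gav} B.~Gavranovi\'c. \emph{Fundamental components of deep learning: a
category-theoretic approach}. PhD thesis, arXiv:2403.13001, 2024.

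\bibitem{Hed} J.~Hedges, with B.~Fong, E.~Lorch and D.~I.~Spivak. Bundles, lenses
and machine learning. Talk at SYCO~5, Birmingham, 2019.

\bibitem{JS} B.~Jacobs and D.~Sprunger. Neural nets via forward state
transformation and backward loss transformation. arXiv:1803.09356, 2018.

\bibitem{LeC} Y.~LeCun. A theoretical framework for back-propagation.
\emph{Proceedings of the 1988 Connectionist Models Summer School}, 1988.

\bibitem{LZFB} D.-H.~Lee, S.~Zhang, A.~Fischer and Y.~Bengio. Difference target
propagation. arXiv:1412.7525, 2014.

\bibitem{Spi} D.~I.~Spivak. Compositional dynamics in learning and mechanics.
arXiv:2606.28984, 2026.

\end{thebibliography}

\section*{Appendix: Proof of Proposition~\ref{prop.learn}}

If $\varphi$ and $\psi$ are equivalences of learners, then $\varphi\times\psi$ is
an equivalence between the corresponding composites, and between the
corresponding products. So both operations are defined on classes.

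\paragraph{Associativity and interchange.}
Under either bracketing, a composite of three learners computes their inputs from
left to right. It then gives the target to the last learner, and gives each of the
others the request of its successor. The two bracketings therefore differ only by
rebracketing the parameter set. Similarly, $(X_1*Y_1)\prl(X_2*Y_2)$ and
$(X_1\prl X_2)*(Y_1\prl Y_2)$ both apply \eqref{eq.comp} separately in each
factor. They differ only in the order of the four parameter sets.

\paragraph{Units, naturality and coherence.}
Let $X=(P,I,U,r)$, and let $\sigma$ and $\tau$ be bijections. By \eqref{eq.comp},
after dropping the factors $\rr^0$, the learner $\hat\sigma*X*\hat\tau$ has
implementation, update and request
\[
  \tau I(p,\sigma a),\qquad U(p,\sigma a,\tau^{-1}b),\qquad
  \sigma^{-1}r(p,\sigma a,\tau^{-1}b),
\]
and likewise with either bijection omitted. Thus composing with such a learner
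only relabels the input or the output. This gives the unit laws. Since $\prl$
acts factor by factor, it also gives the naturality of the associators, unitors
and braidings, the equivalence being the same rearrangement of the parameter
sets. Finally, $\sigma\mapsto\hat\sigma$ preserves identities, composites and
products. So the structure maps are invertible, and the pentagon, triangle,
hexagon and symmetry equations follow from those for bijections of sets. \qed

\end{document}
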